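\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\G}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\om}{\omega}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ch}{\check{e}}
\newcommand{\ad}{\mathrm{ad}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{Le}{Lemma}[section]
\newtheorem{co}{Corollary}[section]

\title{Lie bialgebras and Yang--Baxter equations on oscillator groups:\\
all frequencies and all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the Lie bialgebra structures on every oscillator Lie algebra. For
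generic frequencies, Boucetta and Medina reduced this problem to a quadratic
equation, which they solved in dimension at most six. We show that the reduction
needs no hypothesis on the frequencies, and we solve the equation in all
dimensions by treating it as a Riccati equation. The solutions are given by a
closed formula when the frequencies are distinct, and by a finite construction of
linear algebra in general. From dimension eight on there are solutions of a new
kind, built from Eulerian circuits. We also list all solutions of the classical
and generalized Yang--Baxter equations, and we prove that the Lorentzian metrics
they induce on the dual groups are complete.
\end{abstract}

\section{Introduction and main results}

By a theorem of Drinfeld \cite{dr}, the multiplicative Poisson structures on a
simply connected Lie group correspond to the \emph{Lie bialgebra structures} on
its Lie algebra $\G$. These are the linear maps $\xi:\G\to\wedge^2\G$ whose
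transpose is a Lie bracket on $\G^*$ and which satisfy the cocycle condition
\begin{equation}\label{cocycle}
\xi([x,y])=x\cdot\xi(y)-y\cdot\xi(x),
\end{equation}
where the dot denotes the adjoint action. For $\rho\in\wedge^2\G$, the coboundary
$x\mapsto x\cdot\rho$ is such a structure exactly when $\rho$ solves the
\emph{generalized Yang--Baxter equation}
\begin{equation}\label{gyb}
x\cdot[\rho,\rho]=0\quad\text{for all }x\in\G,
\end{equation}
the bracket being that of Schouten. The \emph{classical Yang--Baxter equation} is
\begin{equation}\label{cyb}
[\rho,\rho]=0.
\end{equation}

Complete answers are known for few families of Lie algebras. Among them are the
quasi-triangular structures on complex simple Lie algebras \cite{bd} and the
structures on Heisenberg algebras \cite{sz}. This paper concerns the oscillator
algebras, which are the indecomposable non-abelian solvable Lie algebras with an
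invariant Lorentzian product \cite{medina}. Such an algebra has dimension $2n+2$
and depends on \emph{frequencies} $0<\la_1\le\dots\le\la_n$.

The split form of the four-dimensional algebra was treated by Ballesteros and
Herranz \cite{bh}. The closest earlier work is that of Boucetta and Medina
\cite{bm}. They assume that the frequencies are \emph{generic}, meaning that they
are distinct and that $\la_k\ne\la_i+\la_j$ for $i<j<k$. Under this assumption
they reduce the search for Lie bialgebra structures, and for solutions of
(\ref{gyb}) and (\ref{cyb}), to three quadratic equations. They solve these
equations for $n\le2$, and for larger $n$ they obtain examples by taking direct
sums. Their theorem is applied in \cite{abbbs}, with the same assumption. Bahayou
\cite[Proposition 6.4]{ba2} recently proved, for arbitrary frequencies, that one
component of any solution of (\ref{cyb}) vanishes; see also \cite{ba1} for flat
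Lie algebras.

We remove the genericity assumption (Theorem \ref{main1}) and solve the three
equations for every $n$ (Theorems \ref{main2}--\ref{main4}).

\medskip

The oscillator algebra $\G_\la$ has a basis $h,z,e_1,\ch_1,\dots,e_n,\ch_n$ whose
nonzero brackets are
\[
[h,e_j]=\la_j\ch_j,\qquad[h,\ch_j]=-\la_je_j,\qquad[e_j,\ch_j]=z.
\]
(In \cite{bm}, $h$ and $z$ are called $e_{-1}$ and $e_0$.) Let $S$ be the span of
the $e_j$ and $\ch_j$. For $u,v\in S$ write $[u,v]=\om(u,v)z$ and $[h,u]=Du$. Then
$\om$ is a symplectic form, and $\om(u,Du)>0$ for $u\ne0$.

\medskip

\noindent{\bf Notations.} We identify $S$ with $\C^n$, multiplication by $i$ being
the map $I$ with $Ie_j=\ch_j$. Thus $D=\diag(i\la_j)$, and $g(u,v)=\om(u,Iv)$ is
the standard Euclidean product. Subspaces and linear maps are real unless we say
otherwise. The $\om$-adjoint of $A\in\mathrm{End}(S)$ is defined by
$\om(Au,v)=\om(u,A^\om v)$, and $A$ is \emph{$\om$-symmetric} if $A^\om=A$. The
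formula
\[
R_{v\wedge w}\,u=\om(v,u)w-\om(w,u)v
\]
defines an isomorphism $r\mapsto R_r$ from $\wedge^2S$ onto the space of
$\om$-symmetric maps.

Let $\CC$ be the algebra of endomorphisms of $S$ commuting with $D$. It consists of
the block diagonal complex matrices whose block sizes $n_1,n_2,\dots$ are the
multiplicities of the frequencies. On $\CC$ the $\om$-adjoint is the Hermitian
adjoint. A skew-Hermitian $J\in\CC$, extended by $Jh=Jz=0$, is a derivation of
$\G_\la$.

\begin{theo}\label{main1}
Let the frequencies be arbitrary. The Lie bialgebra structures on $\G_\la$ are
exactly the maps
\begin{equation}\label{xi}
\xi(x)=x\cdot(r+u_0\wedge z)+z\wedge Jx,
\end{equation}
where $u_0\in S$, $J\in\CC$ is skew-Hermitian, $r\in\wedge^2S$, and $R=R_r$
satisfies
\begin{equation}\label{riccati}
R^2+RJ-JR=E
\end{equation}
for some Hermitian $E\in\CC$. The data $u_0,J,r,E$ are determined by $\xi$.
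\end{theo}

Put $K=R-J$. The pair $(K,u_0)$ determines $\xi$, and it also decides the
isomorphism class.

\begin{co}\label{iso}
The structures given by $(K,u_0)$ and $(K',u_0')$ are isomorphic if and only if
there are a real $c\ne0$ and $A\in GL(S)$ such that
\[
\om(A\,\cdot,A\,\cdot)=c\,\om,\qquad AD=\sgn(c)DA,\qquad K'=cAKA^{-1},\qquad
u_0'-cAu_0\in\im K'.
\]
The first two conditions force $|c|^{-1/2}A$ to be unitary or antiunitary.
\end{co}

We now regard $J$ and $E$ as free parameters and solve (\ref{riccati}). A
\emph{solution} will always be an $\om$-symmetric $R$. On $W=S\oplus S$ put
\[
\langle(x,y),(x',y')\rangle=\om(x,y')+\om(x',y),\qquad M(x,y)=(Jx+y,\;Ex+Jy).
\]
This form is symmetric and nondegenerate, and $M$ is skew-symmetric for it. If $Z$
is an $M$-invariant totally isotropic subspace, then $Z^\perp/Z$ inherits the form
and the operator $M$. We call this \emph{reducing by $Z$}. Consider the following
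construction.

\begin{description}
\item[Step 1.] Write $W=W^>\oplus W^0\oplus W^<$ according to the sign of the real
part of the eigenvalues of $M$. Choose an $M$-invariant subspace $F\subset W^>$
and reduce by $F\oplus(F^\perp\cap W^<)$.
\item[Step 2.] Let $M=M_s+N$ be the Jordan decomposition on the space obtained so
far. If $N\ne0$, let $p$ be the largest integer with $N^p\ne0$. Choose an
$M_s$-invariant subspace $T\supset\ker N^p$ with $\langle N^pT,T\rangle=0$, and
reduce by $T^\perp$. Repeat until $N=0$.
\item[Step 3.] Fix an $M$-invariant orthogonal decomposition $V_+\oplus V_-$ of the
last space, with $V_+$ positive definite and $V_-$ negative definite. Choose an
isometry from $(V_+,\langle\,,\rangle)$ onto $(V_-,-\langle\,,\rangle)$ commuting
with $M$. Let $L\subset W$ be the inverse image of its graph, and let
$L_1,L_2:L\to S$ be the two projections.
\end{description}
For $s\in\R$, let $\nu(s)$ be the number of negative eigenvalues of the Hermitian
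$n\times n$ matrix
\[
H(s)=E-(J-sI)^2.
\]

\begin{theo}\label{main2}
Let the frequencies be arbitrary, and let $J,E\in\CC$ be skew-Hermitian and
Hermitian respectively.
\begin{enumerate}
\item Steps 1 and 2 can always be carried out, and Step 2 is performed at most
$2\max n_k-1$ times. Whatever choices are made in these steps, Step 3 can be
carried out if and only if $\nu(s)=\nu(-s)$ for all but finitely many $s$.
\item The solutions of (\ref{riccati}) are exactly the maps $R=L_2L_1^{-1}$, where
$L$ is a subspace given by the construction for which $L_1$ is invertible.
\end{enumerate}
\end{theo}

When $J$ and $E$ commute, the construction yields a closed formula. Write
$S=S_+\oplus S_-\oplus S_0$, with $E$ positive on $S_+$, negative on $S_-$ and zero
on $S_0$. Let $B$ be $(-E)^{1/2}$ on $S_-$ and the identity on $S_0$.

\begin{theo}\label{main3}
Suppose that $JE=EJ$, as is always the case when the frequencies are distinct. The
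solutions of (\ref{riccati}) are exactly the maps $R$ obtained as follows.
\begin{enumerate}
\item In each eigenspace $\ker(E-b^2)$, $b>0$, choose a $J$-invariant symplectic
subspace $P$. Put $R=b$ on $P$, and $R=-b$ on the $\om$-orthogonal of $P$ in this
eigenspace.
\item Choose a $J$-invariant $\om$-isotropic subspace $Q\subset S_0$. On
$\Sigma=S_-\oplus Q$ put
\[
X=(J+IB)|_{S_-}\oplus J|_Q,\qquad Y=(J-IB)|_{S_-}\oplus J|_Q.
\]
Choose a $g$-orthogonal map $U$ of $\Sigma$, without nonzero fixed vector, such
that $UX=YU$. On $S_-\oplus S_0$ put
\begin{equation}\label{cayley}
R=B^{1/2}(1+U)(1-U)^{-1}\pi\,B^{1/2}I,
\end{equation}
where $\pi$ is the $g$-orthogonal projection onto $\Sigma$.
\end{enumerate}
\end{theo}

In this situation the existence of a solution can be read from a graph. Split
$S_-$ into orthogonal complex lines $\ell_k$ on which $J=ia_k$ and $E=-b_k^2$, with
$b_k>0$. Let $\Gamma$ be the directed multigraph which has, for each $k$, an arrow
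from the vertex $|a_k-b_k|$ to the vertex $|a_k+b_k|$.

\begin{co}\label{euler}
If $JE=EJ$, then (\ref{riccati}) has a solution if and only if the following two
conditions hold: at each vertex of $\Gamma$ as many arrows arrive as leave; and,
for each connected component of $\Gamma$, the product of the numbers $a_k^2-b_k^2$
over its arrows is nonnegative.
\end{co}

For the Yang--Baxter equations we obtain a list valid for all frequencies.

\begin{theo}\label{main4}
Let the frequencies be arbitrary and let $\rho\in\wedge^2\G_\la$.
\begin{enumerate}
\item The bivector $\rho$ solves (\ref{gyb}) if and only if it has one of the
following forms.
\begin{enumerate}
\item $\rho=u\wedge z+r$, with $u\in\G_\la$, $r\in\wedge^2S$ and $h\cdot r=0$.
\item $\rho=u\wedge z+\sum_kr_k$, with $u\in S$. Here $S=\bigoplus_kS^{(k)}$ is an
$\om$-orthogonal decomposition into $D$-invariant subspaces, and in some
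symplectic basis $(p_i,q_i)_{1\le i\le m}$ of $S^{(k)}$ the bivector $r_k$ is one
of
\[
c\sum_{i=1}^m\pm\,p_i\wedge q_i,\qquad
c\sum_{i=1}^{m/2}(p_{2i-1}\wedge p_{2i}-q_{2i-1}\wedge q_{2i}),\qquad
\sum_{i=1}^lp_{2i-1}\wedge p_{2i},
\]
with $c>0$, with $m$ even in the second case, and $0\le2l\le m$ in the third.
\end{enumerate}
\item The bivector $\rho$ solves (\ref{cyb}) if and only if either $\rho=u\wedge z$
with $u\in\G_\la$, or $\rho=u\wedge z+r$ with $u\in S$ and $r\in\wedge^2Q$ for some
$\om$-isotropic subspace $Q\subset S$.
\end{enumerate}
\end{theo}

We make some comments on these statements.
\begin{enumerate}
\item For generic frequencies, Theorem \ref{main1} is \cite[Theorem 1.1]{bm} in
another notation; our $J$ is twice the $J$ used there. The theorem shows that the
set of admissible triples $(r,J,u_0)$ depends only on the multiplicities $n_k$. In
particular, the resonances $\la_k=\la_i+\la_j$ play no role.

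\item The parameters in Theorem \ref{main3} range over classical spaces. A
$J$-invariant subspace is the sum of a subspace of $\ker J$ and of subspaces of the
$\ker(J^2+a^2)$, $a>0$, which are complex for $J/a$. So $P$ and $Q$ range over
products of Grassmannians of nondegenerate and of isotropic subspaces. The
orthogonal maps with $UX=YU$, if any, form a coset of a product of unitary groups
and one orthogonal group. Likewise, in Step 2 the space $T/\ker N^p$ ranges over
products of isotropic Grassmannians.

\item If $JE\ne EJ$, which requires a repeated frequency, Theorem \ref{main2} gives
all solutions, but by a finite construction and not by one formula. In that case we
have no analogue of Corollary \ref{euler} telling in advance whether some choice
makes $L_1$ invertible. A table of normal forms should not be expected: already for
equal frequencies, the isomorphism problem contains that of unitary similarity of
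complex matrices (Section \ref{examples}).

\item Passing from a Riccati equation to invariant subspaces is a classical method
\cite{lrbook}. Invariant isotropic and Lagrangian subspaces are studied in
\cite{lr,fmx}, and the independence of choices in Theorem \ref{main2} is a
phenomenon known from \cite{lr}. Signature conditions for factoring matrix
polynomials appear in \cite{glr}. We prove here all that we use from this theory.
\end{enumerate}

We end with a geometric consequence. Let $\rho$ solve (\ref{gyb}), and let
$G^*_\rho$ be the simply connected group of the dual Lie algebra. An invariant
Lorentzian product on $\G_\la$ induces a left invariant Lorentzian metric $k^*$ on
$G_\rho^*$. By \cite[Theorem 1.3]{bm}, this metric is locally symmetric, and it is
flat if $\rho$ solves (\ref{cyb}). The results of \cite{bm} give its completeness
in the flat case in low dimension.

\begin{co}\label{complete}
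For all frequencies and every solution $\rho$ of (\ref{gyb}), the metric $k^*$ is
geodesically complete. Hence $(G_\rho^*,k^*)$ is a Lorentzian symmetric space, and
it is isometric to Minkowski space if $\rho$ solves (\ref{cyb}).
\end{co}

Section \ref{bialgebra} computes the cocycles and proves Theorem \ref{main1} and
Corollary \ref{iso}. Section \ref{solutions} solves (\ref{riccati}) and proves the
remaining statements. Section \ref{examples} gives indecomposable solutions for
every $n\ge3$ and describes the case of equal frequencies.

\section{Lie bialgebra structures on oscillator Lie algebras}\label{bialgebra}

Write $\G=\G_\la$. We use the decomposition
\[
\wedge^2\G=\R\,h\wedge z\ \oplus\ h\wedge S\ \oplus\ S\wedge z\ \oplus\ \wedge^2S.
\]
For $u,v\in S$ and $r\in\wedge^2S$ we have
\begin{equation}\label{action}
\begin{aligned}
u\cdot(h\wedge z)&=-Du\wedge z,&\qquad u\cdot(h\wedge v)&=\om(u,v)\,h\wedge z-Du\wedge v,\\
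u\cdot(v\wedge z)&=0,& u\cdot r&=R_ru\wedge z.
\end{aligned}
\end{equation}
An endomorphism $A$ of $S$ acts on $\wedge^2S$ by
$A\cdot(v\wedge w)=Av\wedge w+v\wedge Aw$. The definition of $R_r$ gives
\begin{equation}\label{Ar}
R_{A\cdot r}=AR_r+R_rA^\om.
\end{equation}
Since $D^\om=-D$, we have in particular $R_{h\cdot r}=[D,R_r]$.

\begin{pr}\label{invariants}
The only $\G$-invariant element of $\wedge^2\G$ is $0$.
\end{pr}

\begin{proof}
As $D$ is invertible, an element killed by $h$ has the form $c\,h\wedge z+r$ with
$r\in\wedge^2S$. By (\ref{action}), it is killed by $S$ only if $R_r=cD$. Taking
$\om$-adjoints gives $R_r=-cD$. Hence $c=0$ and $r=0$.
\end{proof}

\begin{pr}\label{cocycles}
The linear maps satisfying (\ref{cocycle}) are the maps
$\xi(x)=x\cdot\rho+z\wedge Jx$, with $\rho\in\wedge^2\G$ and $J\in\CC$
skew-Hermitian.
\end{pr}

\begin{proof}
These maps are cocycles, because $J$ is a derivation and $z$ is central.
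Conversely, let $\xi$ be a cocycle. By (\ref{cocycle}), $\xi(z)$ is invariant, so
$\xi(z)=0$.

The element $h$ acts semisimply on $\wedge^2\G$ and on
$\mathrm{Hom}(\G,\wedge^2\G)$. After subtracting a coboundary we may therefore
assume that $h\cdot\xi(h)=0$. By (\ref{cocycle}),
\[
(h\cdot\xi)(x)=h\cdot\xi(x)-\xi([h,x])=x\cdot\xi(h).
\]
Thus the map $x\mapsto x\cdot\xi(h)$ lies in the image of $h$ as well as in its
kernel, and so it vanishes. It follows that $\xi$ commutes with the action of $h$
and, by Proposition \ref{invariants}, that $\xi(h)=0$. Since $S=[h,S]$, the space
$\xi(S)$ lies in $h\cdot\wedge^2\G$. So we can write, for $u\in S$,
\[
\xi(u)=h\wedge Au+Ku\wedge z+\delta(u),\qquad A,K\in\CC,\quad\delta:S\to\wedge^2S.
\]

For $u,v\in S$, condition (\ref{cocycle}) reads $u\cdot\xi(v)=v\cdot\xi(u)$. By
(\ref{action}), its three components are
\[
\om(u,Av)=\om(v,Au),\qquad Du\wedge Av=Dv\wedge Au,\qquad
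R_{\delta(v)}u=R_{\delta(u)}v.
\]
The first says that $A^\om=-A$, so $A'=AD^{-1}$ is $\om$-symmetric. The second says
that $A'\cdot r=0$ for all $r\in\wedge^2S$. Applying (\ref{Ar}) with $R_r=1$, we
get $2A'=0$, so $A=0$. By the third, the trilinear form $\om(R_{\delta(u)}v,w)$ is
symmetric in $u,v$. It is also skew-symmetric in $v,w$, because $R_{\delta(u)}$ is
$\om$-symmetric. A trilinear form with these two symmetries is zero, so
$\delta=0$.

Finally, write $K=R_r-J$ with $R_r\in\CC$ Hermitian and $J\in\CC$ skew-Hermitian.
Then $h\cdot r=0$, and $\xi(x)=x\cdot r+z\wedge Jx$ for all $x\in\G$.
\end{proof}

Given $\xi:\G\to\wedge^2\G$, let $d$ be the odd derivation of $\wedge\G$ that
extends it, so that $d(x\wedge y)=dx\wedge y-x\wedge dy$. The transpose of $\xi$
satisfies the Jacobi identity if and only if $d^2$ vanishes on $\G$.

\begin{Le}\label{support}
If the cocycle $\xi(x)=x\cdot\rho+z\wedge Jx$ is a Lie bialgebra structure, then
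$\rho$ has no component in $h\wedge S$.
\end{Le}

\begin{proof}
Let $h\wedge v$ be this component. By (\ref{action}) there is
$K\in\mathrm{End}(S)$ such that, for $u\in S$,
\[
du=\om(u,v)\,h\wedge z-Du\wedge v+Ku\wedge z.
\]
Hence $dv=v\wedge Dv+Kv\wedge z$ and
\[
d^2v=dv\wedge Dv-v\wedge d(Dv)+d(Kv)\wedge z.
\]
The only term involving $h$ is $\om(v,Dv)\,v\wedge h\wedge z$. It vanishes only if
$v=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main1}]
We have $x\cdot(h\wedge z)=z\wedge[h,x]$, so a term $\al\,h\wedge z$ in $\rho$ can
be absorbed by adding $\al D$ to $J$. By Proposition \ref{cocycles} and Lemma
\ref{support}, every Lie bialgebra structure therefore has the form (\ref{xi}), and
every map of this form is a cocycle. With $K=R-J$, formula (\ref{xi}) reads
\begin{equation}\label{explicit}
dz=0,\qquad du=Ku\wedge z\quad(u\in S),\qquad dh=D\cdot r+Du_0\wedge z.
\end{equation}
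So $\xi$ determines $K$ and $u_0$, and hence also $R=\frac12(K+K^\om)$ and
$J=\frac12(K^\om-K)$.

From (\ref{explicit}) we get $d(S\wedge z)=0$ and
\begin{equation}\label{db}
db=-(K\cdot b)\wedge z\qquad(b\in\wedge^2S).
\end{equation}
Thus $d^2$ vanishes on $S\oplus\R z$, and $d^2h=0$ if and only if
$K\cdot(D\cdot r)=0$. Since $[D,K]=[D,K^\om]=[D,R]$, formula (\ref{Ar}) gives
\[
R_{K\cdot(D\cdot r)}=K[D,K^\om]+[D,K]K^\om=[D,KK^\om]=[D,\,R^2+RJ-JR],
\]
where we used $KK^\om=(R-J)(R+J)$ and $[D,J^2]=0$. Hence $\xi$ is a Lie bialgebra
structure if and only if $E=R^2+RJ-JR$ belongs to $\CC$. This map is always
$\om$-symmetric, so it is then Hermitian.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{iso}]
An automorphism $\phi$ of $\G$ preserves the center $\R z$ and the derived algebra
$S\oplus\R z$. After composing it with $\exp\ad_v$ for a suitable $v\in S$, we have
$\phi(h)=\varepsilon h+tz$ and $\phi(z)=cz$, with $\varepsilon c\ne0$. Then $\phi$
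preserves $S=[h,\G]$, and $A=\phi|_S$ satisfies $AD=\varepsilon DA$ and
$\om(A\,\cdot,A\,\cdot)=c\,\om$. Taking determinants gives $\varepsilon=\pm1$, and
the positivity of $\om(u,Du)$ gives $\varepsilon=\sgn(c)$. Since
$I=D(-D^2)^{-1/2}$, we also have $AI=\varepsilon IA$, and so
$g(A\,\cdot,A\,\cdot)=|c|\,g$.

Conversely, all such data define an automorphism. By (\ref{explicit}) it takes
$(K,u_0)$ to $(cAKA^{-1},cAu_0)$.

It remains to find the effect of $\phi=\exp\ad_v$. Modulo $z$, the map $\phi^{-1}$
fixes $S$ and sends $h$ to $h+Dv$. On bivectors, $\phi$ fixes $S\wedge z$ and sends
$b\in\wedge^2S$ to $b+R_bv\wedge z$. Hence $K$ is unchanged, while $Du_0$ becomes
\[
Du_0+KDv+[D,K]v=D(u_0+Kv).
\]
The corollary follows.
\end{proof}

\section{Solutions of (\ref{riccati}), (\ref{gyb}) and (\ref{cyb}) in all
dimensions}\label{solutions}

A subspace $L$ of a quadratic space is \emph{Lagrangian} if $L=L^\perp$. In this
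section, ``invariant'' means $M$-invariant. If $Z$ is invariant and totally
isotropic, the invariant Lagrangians of $Z^\perp/Z$ correspond, by inverse image,
to the invariant Lagrangians that contain $Z$.

\begin{pr}\label{graph}
A map $R\in\mathrm{End}(S)$ is a solution of (\ref{riccati}) if and only if its
graph is an invariant Lagrangian of $W$.
\end{pr}

\begin{proof}
We have $\langle(x,Rx),(x',Rx')\rangle=\om(x,Rx')-\om(Rx,x')$. So the graph is
Lagrangian if and only if $R^\om=R$. Next, $M(x,Rx)=((J+R)x,(E+JR)x)$. So the graph
is invariant if and only if $E+JR=R(J+R)$.
\end{proof}

\begin{pr}\label{steps}
Each reduction in Steps 1 and 2 is by an invariant totally isotropic subspace.
Step 1 leads to a space isomorphic to $W^0$, and each application of Step 2 lowers
$p$. The subspaces $L$ given by the construction are exactly the invariant
Lagrangians of $W$.
\end{pr}

\begin{proof}
\emph{Step 1.} Generalized eigenspaces of $M$ are orthogonal unless their
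eigenvalues are opposite. Hence $W^>$ and $W^<$ are totally isotropic, dual to each
other, and orthogonal to $W^0$. It follows that $Z=F\oplus(F^\perp\cap W^<)$ is an
invariant Lagrangian of $W^>\oplus W^<$, and that $Z^\perp/Z\cong W^0$.

An invariant Lagrangian $L$ is the sum of its intersections with $W^>$, $W^0$ and
$W^<$. For $F=L\cap W^>$ we therefore have $Z\subset L^\perp=L$.

\emph{Step 2.} The operators $M_s$ and $N$ are skew-symmetric, and they are
polynomials in $M$. For $T$ as in Step 2,
\[
T^\perp\subset(\ker N^p)^\perp=\im N^p\subset\ker N\subset\ker N^p\subset T.
\]
So $T^\perp$ is totally isotropic and killed by $N$. It is also $M_s$-invariant,
hence invariant. Since $N^pT\subset T^\perp$, the operator $N^p$ vanishes on
$T/T^\perp$.

If $L$ is an invariant Lagrangian of the current space, then $T=L+\ker N^p$ is an
allowed choice, because $\langle N^pT,T\rangle=\langle N^pL,L\rangle=0$. For this
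choice, $T^\perp\subset L^\perp=L$.

\emph{Step 3.} Now $M$ is semisimple with imaginary eigenvalues, so it is
skew-symmetric for some Euclidean product. Diagonalizing $\langle\,,\rangle$ with
respect to this product gives an invariant decomposition $V_+\oplus V_-$. A
Lagrangian has half the dimension of the space and meets $V_+$ and $V_-$ only in
$0$. Hence the Lagrangians are the graphs of the isometries from
$(V_+,\langle\,,\rangle)$ onto $(V_-,-\langle\,,\rangle)$. Such a graph is
invariant if and only if the isometry commutes with $M$.

Thus the construction gives only invariant Lagrangians, and every invariant
Lagrangian arises from suitable choices.
\end{proof}

For real $s$ such that $is$ is not an eigenvalue of $M$ on $W$, consider the
nondegenerate Hermitian form
\[
\eta_s(w,w')=i\,\langle(M-is)w,\overline{w'}\rangle
\]
on the complexification of $W$, or of any space obtained from $W$ by reductions. By
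its signature we mean the number of positive squares minus the number of negative
ones.

\begin{Le}\label{signature}
On each of these spaces, the signature of $\eta_s$ is $2(\nu(-s)-\nu(s))$.
\end{Le}

\begin{proof}
Let $Z$ be invariant and totally isotropic. As $M-is$ is bijective on $Z_\C$, the
space $Z_\C$ is isotropic for $\eta_s$ and its $\eta_s$-orthogonal is
$(Z^\perp)_\C$. So reducing by $Z$ does not change the signature, and it is enough
to compute on $W_\C$.

Let $w=(x,y)$ with $x,y\in S_\C=S\otimes_\R\C$, and put $t=(J-is)x$. Since
$J^\om=-J$, we have $\om(\bar x,(J-is)y)=\om(y,\bar t)$ and
$\om(t,\bar t)=-\om((J-is)^2x,\bar x)$. Therefore
\[
\eta_s(w,w)=i\,\om(y+t,\overline{y+t})+i\,\om\big(((J-is)^2-E)x,\bar x\big).
\]
We use $x$ and $y+t$ as coordinates. The form $i\om(x,\bar x)$ is negative definite
on $\ker(I-i)$ and positive definite on $\ker(I+i)$, and these two spaces are
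orthogonal for it. So the first term has signature $0$. The operator $(J-is)^2-E$
acts as $-H(s)$ on $\ker(I-i)$ and as $-H(-s)$ on $\ker(I+i)$. So the second term
has signature $(n-2\nu(s))-(n-2\nu(-s))$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main2}]
Part 2 follows from Propositions \ref{graph} and \ref{steps}.

For part 1, note that $F=0$ and $T=\ker N^p$ are always allowed. The operator $M$
is complex linear for $I\oplus I$, and it is block diagonal with blocks of complex
dimensions $2n_k$. Hence $p\le2\max n_k-1$ at the start, which bounds the number of
applications of Step 2.

In Step 3, let $m_\pm(\mu)$ be the multiplicity of the eigenvalue $i\mu$ of $M$ on
$(V_\pm)_\C$. The required isometry exists if and only if $m_+=m_-$. If
$Mw=i\mu w$, then $\eta_s(w,w)=(s-\mu)\langle w,\bar w\rangle$. So Lemma
\ref{signature} gives
\[
2(\nu(-s)-\nu(s))=\sum_\mu\big(m_+(\mu)-m_-(\mu)\big)\sgn(s-\mu)
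\]
for all but finitely many $s$. The right side jumps by $2(m_+(\mu)-m_-(\mu))$ at
$\mu$. It therefore vanishes outside a finite set if and only if $m_+=m_-$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main3}]
Write $M=\hat J+M'$, where $\hat J(x,y)=(Jx,Jy)$ and $M'(x,y)=(y,Ex)$. These
operators commute, $\hat J$ is semisimple with imaginary eigenvalues, and
$M'^2=E\oplus E$. Put $W_+=S_+\oplus S_+$, and define $W_-$ and $W_0$ likewise. Then
$W^>\oplus W^<=W_+$ and $W^0=W_-\oplus W_0$. An invariant graph splits along
$W_+\oplus W^0$, so every solution preserves $S_+$ and $S_-\oplus S_0$. We can
therefore treat these two spaces separately.

\emph{The space $S_+$.} On $W_+$ the operator $M'$ is semisimple with real
eigenvalues. So $M$ is semisimple, and $\hat J$ acts on its eigenspace for $\mu$ as
multiplication by $(\mu-\bar\mu)/2$. Hence an invariant graph is also
$\hat J$-invariant, that is, $RJ=JR$. The equation thus amounts to $RJ=JR$ and
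$R^2=E$. Such an $R$ preserves each $\ker(E-b^2)$, and on this space $R/b$ is an
$\om$-symmetric involution commuting with $J$. Its two eigenspaces are
$\om$-orthogonal, hence symplectic, and they are $J$-invariant. This gives part 1,
whose converse is clear.

\emph{The space $S_-\oplus S_0$.} Here Step 1 is void. On $W_-$ we have $M_s=M$ and
$N=0$. On $W_0$ we have $M_s=\hat J$ and $N(x,y)=(y,0)$, so that
$\langle N(x,y),(x',y')\rangle=\om(y,y')$. The choices in Step 2 are therefore
\[
T=W_-\oplus(S_0\oplus Q),\qquad T^\perp=Q^\om\oplus0,
\]
where $Q\subset S_0$ is $J$-invariant and $\om$-isotropic, and $Q^\om$ is its
$\om$-orthogonal in $S_0$. (If $S_0=0$, this step is void and $Q=0$.) The
$g$-orthogonal complement of $Q^\om$ in $S_0$ is $IQ$. So $T/T^\perp$ is identified
with $I\Sigma\oplus\Sigma$, on which $M$ acts as $M_s$.

For $x\in\Sigma$ put $j_\pm x=(IB^{-1/2}x,\mp B^{1/2}x)$. Using $\om(Iu,v)=-g(u,v)$,
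and $E=-B^2$ on $S_-$, we find
\[
\langle j_\pm x,j_\pm y\rangle=\pm2g(x,y),\qquad\langle j_+x,j_-y\rangle=0,\qquad
M_sj_+=j_+X,\qquad M_sj_-=j_-Y.
\]
We may thus take $V_\pm=j_\pm\Sigma$. The isometries of Step 3 are the maps
$j_+x\mapsto-j_-Ux$, with $U$ orthogonal and $UX=YU$. They give
\[
L=(Q^\om\oplus0)\ \oplus\
\big\{\big(IB^{-1/2}(1-U)x,\;-B^{1/2}(1+U)x\big):x\in\Sigma\big\}.
\]
This is a graph if and only if $1-U$ is invertible. It is then the graph of
(\ref{cayley}), because $\pi B^{1/2}I$ vanishes on $Q^\om$ and sends $IB^{-1/2}x$
to $-x$ for $x\in\Sigma$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{euler}]
Put $x_k=a_k+b_k$ and $y_k=a_k-b_k$, so that $X=ix_k$ and $Y=iy_k$ on $\ell_k$.

Suppose that a solution exists, and take $Q$ and $U$ as in Theorem \ref{main3}. The
maps $X^2$ and $Y^2$ are conjugate and agree on $Q$. So the families $(|x_k|)$ and
$(|y_k|)$ coincide up to order, which is the first condition.

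Let $\Gamma'$ be a component. If $0$ is one of its vertices, its product is zero.
Otherwise, let $\Sigma'$ be the sum of the spaces $\ker(X^2+\mu^2)$ over the
vertices $\mu$ of $\Gamma'$. It is the sum of a subspace of $Q$ and of the $\ell_k$
for the arrows $k$ of $\Gamma'$, and we get the same space on replacing $X$ by $Y$.
Hence $U$ preserves $\Sigma'$. As $X$ is skew-symmetric and invertible on $\Sigma'$,
this space has even dimension. As $U$ has no nonzero fixed vector, it follows that
$\det U|_{\Sigma'}=1$. Thus $X$ and $Y$ have the same Pfaffian on $\Sigma'$. This
means that $\prod x_k=\prod y_k$ over $\Gamma'$, and so $\prod x_ky_k>0$.

Conversely, assume both conditions and take $Q=0$. Each component has an Eulerian
circuit $k_1,\dots,k_q$, so that $|x_{k_j}|=|y_{k_{j+1}}|$ with indices modulo $q$.
Let $U:\ell_{k_j}\to\ell_{k_{j+1}}$ be an isometry which is complex linear if
$x_{k_j}=y_{k_{j+1}}$ and antilinear if $x_{k_j}=-y_{k_{j+1}}$. Either type is
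allowed when both numbers vanish. Then $UX=YU$.

If the product over the component is positive, the number of antilinear maps in the
circuit is even. If the product is zero, we can make this number even. So $U^q$ is
a rotation of $\ell_{k_1}$. After multiplying one of the maps by a complex number of
modulus one, this rotation is $-1$. Then $U$ has no nonzero fixed vector, and
Theorem \ref{main3} gives a solution.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main4}]
By Lemma \ref{support}, a solution of either equation has the form
\begin{equation}\label{rho}
\rho=(\al h+u_0)\wedge z+r,\qquad\al\in\R,\quad u_0\in S,\quad r\in\wedge^2S.
\end{equation}
The coboundary of such a $\rho$ is (\ref{xi}) with $J=\al D$. So (\ref{gyb}) holds
if and only if $E=R^2+\al[R,D]$ lies in $\CC$. For this coboundary, $d\rho$ is a
nonzero constant multiple of $[\rho,\rho]$. By (\ref{explicit}), (\ref{db}) and
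(\ref{Ar}),
\[
d\rho=-(K\cdot r-\al D\cdot r)\wedge z,\qquad R_{K\cdot r-\al D\cdot r}=2E.
\]
So (\ref{cyb}) holds if and only if $E=0$.

\emph{The case $\al\ne0$.} Suppose that $E\in\CC$. Then $E$ commutes with $J$, and
Theorem \ref{main3} applies. The space $Q$ is $D$-invariant and $\om$-isotropic, so
$Q=0$. Since $X$ and $Y$ are conjugate,
\[
0=\tr(X^2-Y^2)=4\al\tr\big(DIB|_{S_-}\big).
\]
But $DIB$ is negative definite on $S_-$, so $S_-=0$. Thus $R$ vanishes on $S_0$ and
commutes with $J$ on $S_+$. Hence $R\in\CC$, that is, $h\cdot r=0$.

Conversely, if $R\in\CC$, then $E=R^2\in\CC$ for every $\al$. This is form (a).
Such an $R$ is Hermitian, so $E=0$ only if $R=0$.

\emph{The case $\al=0$.} Now $E=R^2$. Write $r=\sum_{i=1}^lp_{2i-1}\wedge p_{2i}$
with independent vectors $p_i$; these vectors span $\im R$. Since
$\om(Ru,Rv)=\om(R^2u,v)$, we have $R^2=0$ if and only if their span is
$\om$-isotropic. This completes the proof of part 2.

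Suppose that $E\in\CC$. Its eigenspaces are $D$-invariant, mutually
$\om$-orthogonal, and preserved by $R$. We take them as the $S^{(k)}$.
\begin{itemize}
\item On $\ker E$, the argument just given yields the third normal form.
\item On $\ker(E-c^2)$, the eigenspaces of $R$ for $c$ and $-c$ are
$\om$-orthogonal and complementary. This yields the first normal form.
\item On $\ker(E+c^2)$, put $R'=R/c$. Take $p_1\ne0$, choose $q_1$ with
$\om(p_1,q_1)=1$ and $\om(R'p_1,q_1)=0$, and put $p_2=R'q_1$ and $q_2=R'p_1$. These
four vectors form a symplectic basis of an $R'$-invariant subspace, on which $R'$
corresponds to $p_1\wedge p_2-q_1\wedge q_2$. Induction on the $\om$-orthogonal of
this subspace yields the second normal form.
\end{itemize}
Conversely, for $\rho$ of form (b), the map $R^2$ is scalar on each $S^{(k)}$, so it
lies in $\CC$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{complete}]
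Let $\rho_\#:\G^*\to\G$ be the contraction with $\rho$. On left invariant vector
fields, the Levi-Civita connection of $k^*$ is
$\nabla_\be\gamma=-\gamma\circ\ad_{\rho_\#\be}$; see the proof of
\cite[Theorem 1.3]{bm}. It is thus enough to show that the solutions of the Euler
equation
\[
\dot\be(x)=\be([\rho_\#\be,x]),\qquad\be\in\G^*,\quad x\in\G,
\]
exist for all time. Taking $x=z$ shows that $\tau=\be(z)$ is constant. By
(\ref{rho}), we have $\rho_\#\be\equiv-\al\tau h+v$ modulo $z$, where
$v=r_\#\be-\tau u_0\in S$ is an affine function of $\be|_S$. Hence
\[
\dot\be(u)=-\al\tau\,\be(Du)+\tau\,\om(v,u)\quad(u\in S),\qquad
\dot\be(h)=-\be(Dv).
\]
The first equation is affine in $\be|_S$, with constant coefficients. The second is
then solved by integration. So $k^*$ is complete. Finally, a complete simply
connected locally symmetric space is symmetric, and it is isometric to Minkowski
space if it is flat and Lorentzian.
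\end{proof}

\section{Examples}\label{examples}

We write vectors of $S=\C^n$ as $\zeta=(\zeta_1,\dots,\zeta_n)$.

\begin{enumerate}
\item \emph{Indecomposable solutions for every $n\ge3$.} Let the frequencies be
arbitrary. Take $J=\diag(ia_k)$ and $E=\diag(-b_k^2)$, with
\[
(a_k,b_k)=(2k,1)\quad(k<n),\qquad(a_n,b_n)=(-n,n-1).
\]
The graph $\Gamma$ is the cycle $1\to3\to\dots\to2n-1\to1$. The orthogonal map
\[
U\zeta=(-\bar\zeta_n,\zeta_1,\dots,\zeta_{n-2},\bar\zeta_{n-1})
\]
satisfies $UX=YU$ and $U^n=-1$. So (\ref{cayley}) gives the solution
\[
R=B^{1/2}(U+U^2+\dots+U^{n-1})B^{1/2}I.
\]
Every block of $R$ between two different coordinate lines is nonzero. Hence, for
distinct frequencies, $R$ and $D$ have no common invariant subspace other than $0$
and $S$.

Moreover $RJ\ne JR$, because $a_1^2\ne a_2^2$. The relation $RJ=JR$ holds for all
the solutions constructed in \cite[Section 3]{bm}, and it is preserved by
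isomorphisms, by Corollary \ref{iso}. So our Lie bialgebra is isomorphic to none of
those.

For $n=3$, that is, in dimension eight, we have $J=\diag(2i,4i,-3i)$ and
\[
R\zeta=\big(-i\zeta_2+i\sqrt2\,\bar\zeta_3,\ \ i\zeta_1+i\sqrt2\,\bar\zeta_3,\ \
-i\sqrt2\,(\bar\zeta_1+\bar\zeta_2)\big).
\]
One checks directly that $R^2+RJ-JR=\diag(-1,-1,-4)$. The corresponding bivector is
\[
r=-e_1\wedge e_2-\ch_1\wedge\ch_2-\sqrt2\,(e_1+e_2)\wedge e_3
+\sqrt2\,(\ch_1+\ch_2)\wedge\ch_3.
\]

\item \emph{Equal frequencies.} Let $\la_1=\dots=\la_n$, so that $\CC$ is the algebra
of all complex matrices. By the proof of Theorem \ref{main1}, the admissible maps
$K$ are those for which $K-K^\om$ and $KK^\om$ lie in $\CC$. Write
$K\zeta=K_1\zeta+K_2\bar\zeta$, with complex matrices $K_1$ and $K_2$. The two
conditions become
\[
K_2^T=-K_2,\qquad K_1K_2+K_2K_1^T=0.
\]
So a Lie bialgebra structure is given by a vector $u_0\in\C^n$, a complex bivector
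$K_2$, and an arbitrary element $K_1$ of the stabilizer of $K_2$ in
$\mathfrak{gl}(n,\C)$.

For $K_2=0$ and $u_0=0$, every complex matrix $K_1$ occurs. By Corollary \ref{iso},
two such matrices give isomorphic Lie bialgebras exactly when one of them is
unitarily similar to a positive multiple of the other, or to a negative multiple of
the complex conjugate of the other.
\end{enumerate}

\end{document}
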